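\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[The equivalence principle for orthonormal systems]
{The exact range of the equivalence principle for generalized Schr\"odinger propagators and orthonormal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger equation, orthonormal system, Schatten class, mixed norm, Hermite operator, special Hermite operator}

\begin{abstract}
Jeong, Ko and Shiraki showed that generalized Schr\"odinger propagators and the free propagator have the same critical regularity in local mixed-norm estimates for orthonormal systems, provided that the summability exponent satisfies $\beta\le2$ and is small compared with the Lebesgue exponents. We determine the exact range of this principle. The free estimates imply the generalized ones for all exponents and both orders of integration. The converse holds outside an explicit set of exponents, and one polynomial family of curves violates it at every point of that set. When $2\beta$ is smaller than both Lebesgue exponents, we also remove the $\varepsilon$-loss of regularity. For quadratic potentials and the special Hermite operator, the equivalence of the critical exponents holds without exception.
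\end{abstract}

\maketitle

\section{Introduction}

\subsection{Generalized Schr\"odinger propagators}
Let $d\ge1$, let $I=[0,1]$, and let $B$ be the open unit ball of $\R^d$. Given $\fa\in C^2(I;\R^d)$ and maps $\zeta_t:B\to\R^d$, $t\in I$, consider
\[
Sf(x,t)=(2\pi)^{-d}\int e^{i\zeta_t(x)\cdot\xi-i\sum_{j}\fa_j(t)\xi_j^2}\,\widehat f(\xi)\,d\xi .
\]
We call $S$ a \emph{generalized propagator} if there are $A_0>0$ and $D_0\ge1$ such that $\fa_j'\ge A_0$ for all $j$ and
\begin{equation}\label{zeta}
D_0^{-1}|x-y|\le|\zeta_t(x)-\zeta_t(y)|\le D_0|x-y|,\qquad
|\zeta_t(x)-\zeta_{t'}(x)|\le D_0|t-t'|
\end{equation}
for $x,y\in B$ and $t,t'\in I$. This class comes from Cho--Lee--Vargas \cite{CLV}. It contains the free propagator $S_0=e^{it\Delta}$ and its restrictions to Lipschitz families of curves. Up to harmless factors, it also contains the short time flows with quadratic potentials.

For $q,r\in[2,\infty]$, let $Y$ be one of the spaces
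\[
Y_x=L_x^{q/2}(B;L_t^{r/2}(I)),\qquad Y_t=L_t^{r/2}(I;L_x^{q/2}(B)).
\]
Given $\beta\in[1,\infty]$ and $s\in\R$, we ask whether
\begin{equation}\label{est}
\Big\|\sum_j\lambda_j|Sf_j|^2\Big\|_Y\le C\|\lambda\|_{\ell^\beta}
\end{equation}
for all orthonormal systems $(f_j)\subset H^s(\R^d)$ and all sequences $\lambda=(\lambda_j)$. As usual, it is enough to test finite systems with compactly supported Fourier transforms. The \emph{critical exponent} $s(S)$ is the infimum of those $s$ for which \eqref{est} holds. It depends on $Y$ and $\beta$.

For $Y=Y_t$, \eqref{est} is a local form of the orthonormal Strichartz estimates \cite{FLLS,FS,BHLNS}. For $Y=Y_x$ and $r=\infty$, it is the maximal estimate behind Carleson's problem for infinitely many fermions \cite{BLN,BKS,JK}.

Lee \cite{Lee} observed that the maximal estimate at frequency $2^k$ reduces to time intervals of length $2^{-k}$. This was developed by Lee--Rogers \cite{LR} and by Cho--Lee--Vargas \cite{CLV}, who obtained $s(S)=s(S_0)$ for $\beta=1$. Jeong, Ko and Shiraki recently proved the following orthonormal version.

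\begin{thm}[{\cite[Theorem 1.6]{JKS}}]\label{thm:JKS}
Let $1\le\beta\le2$ and $2\beta\le r$. If $Y=Y_x$, assume also that $2\beta\le q$. Then $s(S)=s(S_0)$ for every generalized propagator $S$.
\end{thm}

\subsection{The equivalence principle for all exponents}
The condition $\beta\le2$ in Theorem \ref{thm:JKS} arises from an error term and is easily removed. The other two conditions are used to control the whole time interval by a single interval of length $2^{-k}$. Without them such control may fail, since different short intervals can carry different orthonormal systems. Our main result describes what happens for all exponents.

\begin{thm}\label{thm:main}
Let $d\ge1$, $q,r\in[2,\infty]$, $\beta\in[1,\infty]$, and $Y\in\{Y_x,Y_t\}$. Then
\[
s(S)\le s(S_0)
\]
for every generalized propagator $S$. Equality holds for every $S$ unless
\begin{equation}\label{exc}
d\ge2,\qquad Y=Y_x,\qquad q<\frac{2(d+1)}{d-1},\qquad \frac r2<\beta<\frac{2q}{q+2}.
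\end{equation}
If \eqref{exc} holds, equality remains true when every $\zeta_t$ is affine, but $s(S_*)<s(S_0)$ for the generalized propagator
\begin{equation}\label{Sstar}
S_*f(x,t)=e^{it\Delta}f\Big(x+\tfrac18|x|^2(te_1+t^2e_2)\Big).
\end{equation}
\end{thm}

Here $e_1,e_2$ are the first two coordinate vectors. Thus \eqref{exc} is exactly the set of exponents for which the equivalence principle is false. It is nonempty for every $d\ge2$, and it lies in the range $\beta<2$.

When $Y=Y_t$, or when $r\ge\min\{q,2\beta\}$, we prove the equivalence without knowing the value of $s(S_0)$. The new step is to rearrange the dual weight independently on each short interval by a random translation. Random translations are a classical device in the theory of maximal operators \cite{Stein}. In the remaining range we compute the critical exponent. Set
\[
s_1=\frac d2-\frac{d+1}{2\beta},\qquad
s_2=\frac d2-\frac dq-\frac1\beta,\qquad
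s_3=\frac{d+1}4-\frac{d-1}{2q}-\frac1\beta .
\]

\begin{thm}\label{thm:formula}
Let $Y=Y_x$ and $r\le\min\{q,2\beta\}$. Then every generalized propagator satisfies
\[
\max\{s_1,s_2\}\le s(S)\le\max\{s_1,s_2,s_3\}.
\]
The second inequality is an equality if every $\zeta_t$ is affine, and in particular for $S=S_0$.
\end{thm}

For $S=S_0$ and $r=2$, these exponents correspond to the Frank--Sabin bounds for orthonormal functions on a sphere or in a spectral cluster \cite{FS,FS2}. The exponent $s_3$ comes from a Knapp example, which needs a set that is mapped to a straight tube at many different times. The curves in \eqref{Sstar} are chosen so that no such set exists. The principle that saturation below the Stein--Tomas exponent forces concentration on tubes is familiar from the study of eigenfunctions \cite{Sogge}. We use it in the form proved by Carbery--Iliopoulou--Wang \cite{CIW}.

\subsection{Equivalence at a fixed regularity}
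An equality of critical exponents says nothing about $s=s(S_0)$ itself, and the equivalences in \cite{CLV,JKS} lose an arbitrarily small amount of regularity. Our next result removes this loss.

\begin{thm}\label{thm:end}
Let $2\beta<r$. If $Y=Y_x$, assume also that $2\beta<q$. Let $s\in\R$ and let $S$ be a generalized propagator. Then \eqref{est} holds for $S$ if and only if it holds for $S_0$ with the same $s$.
\end{thm}

The proof treats all frequencies together, using a subdivision of time adapted to the dual weight in the manner of Christ--Kiselev \cite{CK}. A related time tree is used in the preprint \cite{OAI} to sum over frequencies in the endpoint maximal estimate for a single free solution. We use no result from that paper.

\subsection{Quadratic potentials and the special Hermite operator}
Let $\mathcal A$ be either
\[
\mathcal H_\omega=-\tfrac12\Delta+\tfrac12\sum_j\omega_j(t)x_j^2
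\]
on $\R^n$, with $\omega\in C^1(\R;\R^n)$, or the special Hermite operator $\mathcal L$ on $\R^n$, with $n$ even. We write $e^{-it\mathcal A}$ for the associated flow. On a suitable interval $[0,T_{\mathcal A}]$ one has
\[
|e^{-it\mathcal A}f(x)|=b(t)\,|Sf(x,t/T_{\mathcal A})|,\qquad b(t)\sim1,
\]
where $S$ is a generalized propagator whose maps $\zeta_t$ are linear. For $\mathcal H_\omega$ this is the lens transform (see \cite[Lemma 4.1]{CLV}), and $\zeta_t$ is diagonal. For $\mathcal L$ it is the identity in \cite[Section 2.1]{JKS}, valid for any $T_{\mathcal A}<\pi/2$. Theorems \ref{thm:main} and \ref{thm:end} therefore give the following.

\begin{cor}\label{cor:A}
For all $q,r\in[2,\infty]$, $\beta\in[1,\infty]$, and both orders of integration, the flow $e^{-it\mathcal A}$ on $[0,T_{\mathcal A}]$ has the same critical exponent as the free flow on $\R^n$. Under the hypotheses of Theorem \ref{thm:end}, the two flows satisfy \eqref{est} for exactly the same values of $s$.
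\end{cor}

For instance, let $Y=Y_x$, $(q,r)=(2\beta,\infty)$ and $\beta\ge2$. The free critical exponent is $\frac n2(1-\frac1\beta)$ by \cite[Theorems 1.3 and 1.4]{JKS}. Hence the maximal estimates for $e^{-it\mathcal A}$ in \cite[Theorem 1.5]{JKS} are sharp up to the endpoint for all $\beta\ge2$.

As a second example, Bez--Lee--Nakamura \cite{BLN} proved the free estimate on the line in $L_x^{2,\infty}L_t^\infty$, for systems orthonormal in $\dot H^{1/4}$ and $\beta<2$. This implies \eqref{est} for $S_0$ with $Y=Y_x$, $r=\infty$, $2\beta<q<4$ and $s=\frac14$. By Theorem \ref{thm:end}, the same estimate holds for every generalized propagator on the line, and hence for $\mathcal H_\omega$, at $s=\frac14$. The corresponding result in \cite{JKS} requires $s>\frac14$.

\begin{rmk}
We do not decide whether the equivalence holds at the critical exponent itself outside the range of Theorem \ref{thm:end}. In particular this question remains for the maximal estimate with $q=2\beta$. Nor do we determine $s(S_0)$ for the maximal estimate when $d\ge2$ and $1<\beta<2$.
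\end{rmk}

\subsection*{Organization of the paper}
Section \ref{sec:dual} contains the dual formulation and two lemmas on short time intervals. In Section \ref{sec:rearr} we prove the equivalence when $Y=Y_t$ or $r\ge\min\{q,2\beta\}$. Theorem \ref{thm:formula} is proved in Section \ref{sec:formula}. Section \ref{sec:counter} treats the propagator $S_*$ and completes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:end} is proved in Section \ref{sec:end}.

\subsection*{Notation}
Implicit constants may depend on the dimension, the exponents and the propagators. We write $X\lessapprox X'$ if $X\lesssim_\varepsilon 2^{\varepsilon k}X'$ for every $\varepsilon>0$, where $2^k$ is the frequency. For an operator $U$, $\|U\|_p$ is its norm in the Schatten class $\mathcal C^p$, and $\|U\|_\infty$ is the operator norm; see \cite{Simon}. Sums in $\ell^p$ are suprema when $p=\infty$. We denote by $B_c(y)$ the ball of radius $c$ centered at $y$, and put $B_c=B_c(0)$. The family of dyadic subintervals of $I$ of length $2^{-k}$ is $\cD_k$, and $\tau_J$ is the left endpoint of $J\in\cD_k$.

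\section{Duality and short time intervals}\label{sec:dual}

\subsection{Duality}
Put
\[
p=2\beta',\qquad \frac1{\tilde q}=\frac12-\frac1q,\qquad \frac1{\tilde r}=\frac12-\frac1r .
\]
Let $Z=L_x^{\tilde q}L_t^{\tilde r}$ if $Y=Y_x$, and $Z=L_t^{\tilde r}L_x^{\tilde q}$ if $Y=Y_t$. A \emph{weight} is a bounded nonnegative measurable function on $B\times I$. By the duality principle of Frank--Sabin \cite{FS}, \eqref{est} is equivalent to
\begin{equation}\label{dual}
\|WS\langle D\rangle^{-s}\|_p\lesssim\|W\|_Z
\end{equation}
for all weights $W$. Indeed, for $U=WS\langle D\rangle^{-s}$, the supremum of $\sum_j|\lambda_j|\|Ug_j\|^2$ over orthonormal $(g_j)\subset L^2$ and $\|\lambda\|_{\ell^\beta}\le1$ is $\|U\|_p^2$. In \eqref{dual} one may restrict the frequencies to a large ball, provided that the bound is uniform in its radius.

Fix smooth functions $0\le\varphi_k\le1$ with $\sum_{k\ge0}\varphi_k^2=1$. We take $\varphi_0$ supported in $\{|\xi|<2\}$ and $\varphi_k=\varphi(2^{-k}\cdot)$ for $k\ge1$, where $\varphi$ is supported in $\{\frac12<|\xi|<2\}$. Set $P_k=\varphi_k(D)$ and
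\[
\cN_k(S)=\sup_{\|W\|_Z\le1}\|WSP_k\|_p .
\]
The quantity $\|WSm(D)\|_p$ increases with $W$ and with $|m|$. From this and the triangle inequality,
\begin{equation}\label{limsup}
s(S)=\limsup_{k\to\infty}k^{-1}\log_2\cN_k(S).
\end{equation}
Since $p,\tilde q,\tilde r\ge2$, we always have
\begin{equation}\label{trivial}
\|WSP_k\|_p\le\|WSP_k\|_2\lesssim2^{kd/2}\|W\|_{L^2},\qquad \|W\|_{L^2}\lesssim\|W\|_Z.
\end{equation}

Let $(H_i)$ be disjoint time intervals and let $\one_{H_i}$ act by multiplication. Passing to the block diagonal part of $UU^*$ does not increase its $\mathcal C^{p/2}$ norm, so
\begin{equation}\label{pinch}
\Big(\sum_i\|\one_{H_i}U\|_p^p\Big)^{1/p}\le\|U\|_p .
\end{equation}
Define $\varrho=\max\{\tilde q,\tilde r\}$ if $Y=Y_x$, and $\varrho=\tilde r$ if $Y=Y_t$. Minkowski's inequality and the inclusion $\ell^{\tilde r}\subset\ell^\varrho$ give
\begin{equation}\label{super}
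\Big(\sum_i\|\one_{H_i}W\|_Z^\varrho\Big)^{1/\varrho}\le\|W\|_Z .
\end{equation}

\subsection{Freezing the coefficients}
For $\tau\in I$ set
\[
M_\tau=\operatorname{diag}\big(\fa_j'(\tau)^{-1/2}\big),\qquad \Phi_\tau=M_\tau\zeta_\tau .
\]
The maps $\Phi_\tau$ are uniformly bi-Lipschitz. Hence $\Phi_\tau(B)$ has diameter $O(1)$ and, by invariance of domain,
\begin{equation}\label{ball}
\Phi_\tau(B)\supset B_{2c}(\Phi_\tau(0))
\end{equation}
for some $c>0$ independent of $\tau$. For a weight $W$, let $W^\tau(y,t)=W(\Phi_\tau^{-1}y,t)$ on $\Phi_\tau(B)\times I$, extended by zero. The next lemma is a Schatten class form of the comparison in \cite{CLV,JKS}. It will be important that it applies to a whole ball of frequencies.

\begin{lem}\label{lem:freeze}
Let $H\subset I$ be an interval with left endpoint $\tau$, and let $C_1\ge1$. Suppose that $W$ is supported in $B\times H$ and that $m$ is bounded and supported in $\{|\xi|\le C_1|H|^{-1}\}$. Then
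\[
\|WSm(D)\|_p\sim_{C_1}\|W^\tau S_0\,m(M_\tau D)\|_p .
\]
\end{lem}

\begin{proof}
Put $\Lambda=C_1|H|^{-1}$. For $t\in H$, the phase of $S$ equals
\[
\zeta_\tau(x)\cdot\xi-t\sum_j\fa_j'(\tau)\xi_j^2+\psi(\xi)+E(x,t,\xi/\Lambda),
\]
where $\psi(\xi)=-\sum_j(\fa_j(\tau)-\tau\fa_j'(\tau))\xi_j^2$ and $E(x,t,\cdot)$ is a polynomial of degree at most two. By \eqref{zeta} and Taylor's theorem, the coefficients of $E$ are $O(\Lambda|H|+\Lambda^2|H|^2)=O(1)$. Therefore
\[
e^{\pm iE(x,t,\xi/\Lambda)}=\sum_\alpha c_\alpha^\pm(x,t)(\xi/\Lambda)^\alpha,\qquad
\sum_\alpha\|c^\pm_\alpha\|_{L^\infty(B\times H)}\lesssim1 .
\]
Each term multiplies the operator on the left by $c_\alpha^\pm$, and on the right by a Fourier multiplier bounded by one on the support of $m$. So inserting or deleting $e^{iE}$ changes the $\mathcal C^p$ norm by a bounded factor. The multiplier $e^{i\psi(D)}$ is unitary. After $E$ and $\psi$ are removed, the substitutions $\xi=M_\tau\eta$ and $y=\Phi_\tau(x)$ turn the phase into $y\cdot\eta-t|\eta|^2$. Both substitutions are isomorphisms of the relevant $L^2$ spaces, with uniform bounds.
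\end{proof}

\subsection{Time localization}

\begin{lem}\label{lem:loc}
Let $k\ge0$, $U=WSP_k$, and $U_J=\one_JU$ for $J\in\cD_k$. If $p>2$, then
\begin{equation}\label{opineq}
UU^*\le C\sum_{J\in\cD_k}U_JU_J^*+\mathcal R_k,\qquad
\|\mathcal R_k\|_{p/2}\lesssim_N2^{-Nk}\|W\|_{L^2}^2
\end{equation}
for every $N$, where $\mathcal R_k$ is self-adjoint. For all $2\le p\le\infty$,
\begin{equation}\label{loc}
\|U\|_p\lesssim_N\Big(\sum_{J\in\cD_k}\|U_J\|_p^p\Big)^{1/p}+2^{-Nk}\|W\|_{L^2}.
\end{equation}
\end{lem}

\begin{proof}
We may assume $k\ge1$. The kernel of $SP_k^2S^*$ is a constant multiple of
\[
\int e^{i(\zeta_t(x)-\zeta_{t'}(x'))\cdot\xi-i\sum_j(\fa_j(t)-\fa_j(t'))\xi_j^2}\varphi_k(\xi)^2\,d\xi .
\]
The gradient of the phase has size at least $A_02^k|t-t'|-3D_0$. If $|t-t'|\ge C_02^{-k}$ with $C_0=6D_0/A_0$, integration by parts bounds the kernel by
\[
C_N2^{kd}(2^{2k}|t-t'|)^{-N}\lesssim_N2^{k(d-N)},
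\]
as in \cite{CLV,JKS}. Thus, when $\operatorname{dist}(J,J')\ge C_02^{-k}$,
\[
\|U_JU_{J'}^*\|_2\lesssim_N2^{-Nk}\|W\|_{L^2}^2,\qquad
\|U_JU_{J'}^*\|_1\lesssim2^{kd}\|W\|_{L^2}^2 ,
\]
where the second bound follows from \eqref{trivial}. By log-convexity and monotonicity of Schatten norms, the first bound holds in $\mathcal C^{p/2}$ for every $p>2$.

Divide $\cD_k$ into $L=O(1)$ classes so that distinct intervals in a class are at distance at least $C_02^{-k}$. Let $U^{(l)}$ be the sum of the $U_J$ over the $l$-th class. Then $UU^*\le L\sum_lU^{(l)}(U^{(l)})^*$, and expanding the right side gives \eqref{opineq}. Since $\sum_JU_JU_J^*$ is block diagonal, \eqref{loc} follows for $p>2$. For $p=2$ one simply has $\|U\|_2^2=\sum_J\|U_J\|_2^2$.
\end{proof}

\section{Rearrangement of the weight}\label{sec:rearr}

\begin{prop}\label{prop:rearr}
Suppose that $Y=Y_t$, or that $Y=Y_x$ and $r\ge\min\{q,2\beta\}$. Let $S$ and $S'$ be generalized propagators. Then there is $L$ such that, for all $N$ and all large $k$,
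\[
\cN_k(S)\lesssim_N\sum_{|l-k|\le L}\cN_l(S')+2^{-Nk}.
\]
In particular, $s(S)=s(S')$.
\end{prop}

\begin{proof}
The last assertion follows from \eqref{limsup} and symmetry. We use primes for the objects associated with $S'$, and write $\Phi_J'=\Phi'_{\tau_J}$.

Choose $L_0$ so that $\varphi_k(M_\tau\,\cdot)$ is supported in $\mathbb A=\{2^{k-L_0}\le|\eta|\le2^{k+L_0}\}$ for all $\tau$. For $V\in L^2(\R^d\times I)$ define
\[
F(V)=\|VS_0\one_{\mathbb A}(D)\|_p .
\]
This is a continuous seminorm on $L^2$. It increases with $|V|$ and is invariant under spatial translations.

Let $\|W\|_Z=1$. By Lemmas \ref{lem:freeze} and \ref{lem:loc},
\[
\|WSP_k\|_p\lesssim_N\Big(\sum_{J\in\cD_k}F(V_J)^p\Big)^{1/p}+2^{-Nk},\qquad V_J=(\one_JW)^{\tau_J}.
\]
Let $c$ be the constant in \eqref{ball} for $S'$. Each $V_J$ splits into $O(1)$ pieces with spatial support in balls of radius $c$. It suffices to treat one piece for each $J$, which we translate and again call $V_J$. Thus $V_J$ is supported in $B_c\times J$, and
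\begin{equation}\label{dom}
\|V_J\|\lesssim\|\one_JW\|\quad\text{in every mixed Lebesgue norm.}
\end{equation}

In the other direction, let $V_J'$ be any bounded nonnegative functions supported in $\Phi'_J(B)\times J$, and define
\[
W'(x,t)=V_J'(\Phi'_Jx,t),\qquad t\in J .
\]
Choose $L$ so that $m=\sum_{|l-k|\le L}\varphi_l$ satisfies $m(M'_\tau\eta)\ge1$ on $\mathbb A$. Lemma \ref{lem:freeze} for $S'$ and \eqref{pinch} give
\begin{equation}\label{back}
\Big(\sum_JF(V_J')^p\Big)^{1/p}\lesssim\|W'S'm(D)\|_p\le\cN\,\|W'\|_Z,
\qquad \cN:=\sum_{|l-k|\le L}\cN_l(S').
\end{equation}
It remains to deduce that $(\sum_JF(V_J)^p)^{1/p}\lesssim\cN$.

\smallskip
\emph{Case 1: $Y=Y_t$.} Let $V_J'$ be the translate of $V_J$ by $\Phi_J'(0)$. The time variable is integrated last, so \eqref{dom} gives $\|W'\|_Z\lesssim1$, and we apply \eqref{back}. This also covers $Y=Y_x$ with $q=r$.

\smallskip
\emph{Case 2: $Y=Y_x$ and $q>r\ge2\beta$.} Applying \eqref{back} with a single nonzero $V_J'$ gives $F(V_J)\lesssim\cN\|\one_JW\|_Z$. Here $\varrho=\tilde r\le p$, so \eqref{super} finishes the proof. This is the argument of \cite{JKS}.

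\smallskip
\emph{Case 3: $Y=Y_x$ and $q<r$.} Now $\kappa=\tilde q/\tilde r\in(1,\infty]$. Put $g_J(y)=\int V_J(y,t)^{\tilde r}\,dt$. By \eqref{dom},
\begin{equation}\label{twobounds}
\begin{aligned}
\sum_J\|g_J\|_{L^1}&\lesssim\|W\|_{L^{\tilde r}}^{\tilde r}\lesssim1,\\
\Big(\sum_J\|g_J\|_{L^\kappa}^\kappa\Big)^{1/\kappa}&\lesssim\Big\|\int_IW^{\tilde r}dt\Big\|_{L^\kappa(B)}=1 .
\end{aligned}
\end{equation}
Let $h_J$ be independent random vectors, with $h_J$ uniformly distributed in $B_c(\Phi_J'(0))$, and set
\[
\tilde g_J(x)=g_J(\Phi_J'x-h_J),\qquad x\in B.
\]
Since $\mathbb E\,\tilde g_J(x)\le|B_c|^{-1}\|g_J\|_{L^1}$, there is a constant $C_2$ with $\sum_J\mathbb E\,\tilde g_J(x)\le C_2$ for all $x$. Define
\[
\Omega_J=\Big\{x\in B:\sum_{J'\ne J}\tilde g_{J'}(x)\le2C_2\Big\},\qquad
V_J'(y,t)=\one_{\Phi_J'(\Omega_J)}(y)\,V_J(y-h_J,t).
\]
The corresponding weight $W'$ satisfies
\[
\int_IW'(x,t)^{\tilde r}\,dt=\sum_J\one_{\Omega_J}(x)\tilde g_J(x)\le2C_2+\max_J\tilde g_J(x).
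\]
By the second bound in \eqref{twobounds}, $\|W'\|_Z\lesssim1$ for every choice of the vectors $h_J$.

On the other hand, $\Omega_J$ is independent of $h_J$, and Markov's inequality gives $\mathbb P(x\in\Omega_J)\ge\frac12$ for each $x\in B$. By \eqref{ball}, the function $V_J(\cdot-h_J,\cdot)$ is supported in $\Phi_J'(B)\times J$. Hence
\[
\mathbb E[V_J'\mid h_J]\ge\tfrac12V_J(\cdot-h_J,\cdot).
\]
Monotonicity, translation invariance and convexity of $F$ now give $F(V_J)\le2\,\mathbb EF(V_J')$. Therefore, by \eqref{back},
\[
\Big(\sum_JF(V_J)^p\Big)^{1/p}\le2\,\mathbb E\Big(\sum_JF(V_J')^p\Big)^{1/p}\lesssim\cN .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:formula}}\label{sec:formula}

In this section and the next, $Y=Y_x$ and $R=2^k$. We use the coordinates
\[
(u,v,w)=\Big(\frac2q,\frac1\beta,\frac2r\Big),\qquad u_0=\frac{d-1}{d+1}.
\]
The numbers $1/\tilde q$, $1/p$ and $1/\tilde r$ are affine functions of $(u,v,w)$. Complex interpolation of the map $W\mapsto WSP_k$ and \eqref{limsup} show that $s(S)$ is a convex function of $(u,v,w)$. By H\"older's inequality, it is nonincreasing in $u$ and in $w$. We also note that
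\begin{equation}\label{diffs}
s_3-s_1=\frac{d-1}2\Big(v-\frac{1+u}2\Big),\qquad s_3-s_2=\frac{d+1}4(u-u_0).
\end{equation}

\subsection{Two estimates for the free propagator}
For $\rho>0$ write
\[
\mathcal E_\rho f(x)=\int_{\mathbb S^{d-1}}e^{i\rho x\cdot\vartheta}\widehat f(\rho\vartheta)\,d\vartheta .
\]
Plancherel's theorem in $t$ gives
\begin{equation}\label{planch}
\int_\R|S_0f(x,t)|^2dt=C_d\int_0^\infty\rho^{2d-3}|\mathcal E_\rho f(x)|^2\,d\rho .
\end{equation}
Together with Minkowski's inequality and the Stein--Tomas theorem, this yields
\begin{equation}\label{ST}
\|S_0P_kf\|_{L_x^qL_t^2}\lesssim R^{\frac d2-\frac dq-1}\|f\|_{L^2},\qquad \frac{2(d+1)}{d-1}\le q\le\infty.
\end{equation}
For $d=1$ only $q=\infty$ occurs, and \eqref{ST} is immediate from \eqref{planch}.

The second estimate is a variant of the argument in \cite{FS}. For $k\ge1$ and bounded, compactly supported $V$ on $\R^d\times I$,
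\begin{equation}\label{crit}
\|VS_0P_k\|_{2(d+1)}\lesssim k^{1/2}\|V\|_{L_x^{d+1}L_t^{2(d+1)}} .
\end{equation}
To see this, split the convolution operator $S_0P_k^2S_0^*$ into pieces $K_j$, $0\le j\le2k$. Here $K_j$ corresponds to $|t-t'|\sim2^jR^{-2}$ for $j\ge1$, and $K_0$ to $|t-t'|\le R^{-2}$. Conservation of the $L^2$ norm gives
\[
\|V_1K_jV_2\|_\infty\lesssim2^jR^{-2}\|V_1\|_{L^\infty}\|V_2\|_{L^\infty}.
\]
By the dispersive estimate, the kernel of $K_j$ is $O(R^d2^{-jd/2})$. Young's inequality in time then gives
\[
\|V_1K_jV_2\|_2\lesssim R^d2^{-jd/2}(2^jR^{-2})^{1/2}\|V_1\|_{L_x^2L_t^4}\|V_2\|_{L_x^2L_t^4}.
\]
Bilinear interpolation with parameter $2/(d+1)$ shows that
\[
\|V_1K_jV_2\|_{d+1}\lesssim\|V_1\|_{L_x^{d+1}L_t^{2(d+1)}}\|V_2\|_{L_x^{d+1}L_t^{2(d+1)}}
\]
uniformly in $j$ and $k$. Summing over $j$ proves \eqref{crit}.

\subsection{The upper bound}
The hypothesis of Theorem \ref{thm:formula} reads $w\ge\max\{u,v\}$, and the numbers $s_i$ do not depend on $w$. We first treat the triangle $0\le u\le v=w\le1$. There $r=2\beta$, so $s(S)=s(S_0)$ by Proposition \ref{prop:rearr}. In the $(u,v)$-plane, consider the points
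\[
O=(0,0),\quad Q_1=(0,1),\quad Q_2=(u_0,1),\quad Q_3=(1,1),\quad Q_4=\Big(u_0,\frac d{d+1}\Big).
\]
We have the following bounds.
\begin{itemize}
\item At $O$, $s(S_0)\le\frac d2=s_1=s_2$ by \eqref{trivial}.
\item At $Q_1$ and $Q_2$, $s(S_0)\le s_2$ by \eqref{ST}. Moreover $s_2=s_3$ at $Q_2$.
\item At $Q_3$, $s(S_0)\le-\frac12=s_1=s_3$. This follows from \eqref{loc} with $p=\infty$, since $\|\one_JWS_0P_k\|_\infty\le|J|^{1/2}\|W\|_{L^\infty}$.
\item At $Q_4$, $s(S_0)\le0=s_1=s_2=s_3$ by \eqref{crit}.
\end{itemize}
By convexity, $s(S_0)\le s_1$ on $OQ_3Q_4$, $s(S_0)\le s_2$ on $OQ_1Q_2Q_4$, and $s(S_0)\le s_3$ on $Q_2Q_3Q_4$. These polygons cover the triangle.

The case $u\le v<w$ follows by monotonicity in $w$. If $u>v$, monotonicity bounds $s(S)$ by its value at $(v,v,v)$. This point lies on the segment $OQ_3$, so the value is at most $s_1$.

\subsection{The lower bounds}
Let $\Omega\subset B$, $W=\one_{\Omega\times I}$, and $J\in\cD_k$, with $k$ large. Write $\Omega^J=\Phi_{\tau_J}(\Omega)$. Note that $\varphi=1$ on the unit sphere. Hence, for any unit vector $e$, the set $\{\eta:\varphi_k(M_{\tau_J}\eta)\ge\frac12\}$ contains a ball $\mathcal B$ of radius $c_1R$, centered on the ray $\R_+e$ at distance $\sim R$ from the origin. Here $c_1>0$ is a small constant.

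Suppose that $\Theta_1,\dots,\Theta_N\subset\mathcal B$ are disjoint sets of measure $\sim\varpi$ such that
\begin{equation}\label{flat}
|(y-y')\cdot(\eta-\eta')|+R^{-1}\big||\eta|^2-|\eta'|^2\big|\le1
\qquad(y,y'\in\Omega^J,\ \eta,\eta'\in\Theta_\nu).
\end{equation}
Fix $y_0\in\Omega^J$, and let $\widehat f_\nu$ be a multiple of $e^{-i(y_0\cdot\eta-\tau_J|\eta|^2)}\one_{\Theta_\nu}(\eta)$ with $\|f_\nu\|_{L^2}=1$. These functions are orthonormal, and \eqref{flat} gives $|S_0f_\nu|^2\gtrsim\varpi$ on $\Omega^J\times J$. For $p\ge2$ one has $(\sum_\nu\|Uf_\nu\|^p)^{1/p}\le\|U\|_p$. So Lemma \ref{lem:freeze} gives
\[
\|\one_JWSP_k\|_p^2\gtrsim N^{2/p}\,\varpi\,|\Omega|R^{-1}.
\]
If such sets exist for every $J$, with the same $N$ and $\varpi$, then \eqref{pinch} and $\|W\|_Z=|\Omega|^{1/\tilde q}$ yield
\begin{equation}\label{lower}
\cN_k(S)^2\gtrsim(RN)^{1-\frac1\beta}\,\varpi\,R^{-1}|\Omega|^{2/q}.
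\end{equation}
We make three choices. In each of them \eqref{flat} holds if $c_1$ is small enough.
\begin{enumerate}
\item Take $\Omega=B$, and let the $\Theta_\nu$ be balls of radius $c_1$. Then $N\sim R^d$ and $\varpi\sim1$, and \eqref{lower} gives $s(S)\ge s_1$.
\item Take $\Omega=B_{1/R}$, and let the $\Theta_\nu$ be intersections of $\mathcal B$ with spherical shells of thickness $c_1$ centered at the origin. Then $N\sim R$ and $\varpi\sim R^{d-1}$, and we obtain $s(S)\ge s_2$.
\item Assume that every $\zeta_t$ is affine, and let $\Omega$ be a tube of length $1$ and radius $R^{-1/2}$. Then $\Omega^J$ lies in a tube of comparable dimensions, whose direction we take as $e$. Let the $\Theta_\nu$ be boxes centered on $\R_+e$, of length $c_1$ in the direction $e$ and $c_1R^{1/2}$ in the other directions. Then $N\sim R$ and $\varpi\sim R^{(d-1)/2}$, and we obtain $s(S)\ge s_3$.
\end{enumerate}
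This completes the proof of Theorem \ref{thm:formula}. \qed

\section{Failure of the converse: Proof of Theorem \ref{thm:main}}\label{sec:counter}

Let $d\ge2$ and
\[
\zeta_t(x)=x+|x|^2\gamma(t),\qquad \gamma(t)=\tfrac18(te_1+t^2e_2).
\]
The map $x\mapsto|x|^2\gamma(t)$ has Lipschitz constant less than $\frac12$ on $B$. Hence \eqref{zeta} holds, and $S_*$ is a generalized propagator with $M_\tau$ equal to the identity.

\subsection{An incidence estimate}
For a measurable set $\Omega\subset B$ and $J\in\cD_k$, put
\[
\theta=R^{\frac{d-1}2}|\Omega|,\qquad
m_J=R^{\frac{d-1}2}\sup_T\big|\{x\in\Omega:\zeta_{\tau_J}(x)\in T\}\big|,
\]
where $T$ runs over the $R^{-1/2}$-neighborhoods of all lines. Clearly $m_J\lesssim\min\{1,\theta\}$.

\begin{lem}\label{lem:inc}
We have $R^{-1}\sum_{J\in\cD_k}m_J^3\lesssim R^{-1/30}\theta$.
\end{lem}

\begin{proof}
Put $\delta=R^{-1/10}$. Call $(x,y,z)\in B^3$ \emph{separated} if the three mutual distances are at least $\delta$. For such a triple, write
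\[
y'=y-x,\quad z'=z-x,\quad b=(|z|^2-|x|^2)y'-(|y|^2-|x|^2)z' .
\]
Then
\begin{equation}\label{wedge}
(\zeta_t(y)-\zeta_t(x))\wedge(\zeta_t(z)-\zeta_t(x))=y'\wedge z'+b\wedge\gamma(t).
\end{equation}
We have
\[
b=\big(|z'|^2y'-|y'|^2z'\big)+2\big((x\cdot z')y'-(x\cdot y')z'\big).
\]
The first term has length $|y'||z'||y'-z'|\ge\delta^3$, and the second has length at most $2|y'\wedge z'|$. Also $|b\wedge e_1|^2+|b\wedge e_2|^2\ge|b|^2$. It follows that some component of \eqref{wedge} is a polynomial in $t$ of degree at most two with a coefficient of size $\gtrsim\delta^3$.

If $\zeta_t(x),\zeta_t(y),\zeta_t(z)$ lie in one tube $T$, then \eqref{wedge} is $O(R^{-1/2})$. By the sublevel set estimate for quadratic polynomials, this confines $t$ to at most two intervals of total length
\[
\lesssim(R^{-1/2}\delta^{-3})^{1/2}=\delta .
\]
So it happens for $O(\delta R)$ of the times $\tau_J$.

For each $J$, choose a set $E_J=\{x\in\Omega:\zeta_{\tau_J}(x)\in T_J\}$ attaining at least half of the supremum in the definition of $m_J$. The intersection of $E_J$ with a ball of radius $\delta$ has measure $O(\delta R^{-(d-1)/2})$. Hence the triples in $E_J^3$ that are not separated have measure $O(\delta R^{-3(d-1)/2})$. Each separated triple in $\Omega^3$ belongs to $O(\delta R)$ of the sets $E_J^3$. Therefore
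\[
R^{-1}\sum_Jm_J^3\lesssim R^{-1/10}(1+\theta^3).
\]
This proves the lemma when $R^{-1/30}\le\theta\le R^{1/30}$. For smaller $\theta$ use $m_J\lesssim\theta$, and for larger $\theta$ use $m_J\lesssim1$.
\end{proof}

\subsection{A gain at one point}
We use the following consequence of refined decoupling.

\begin{thm}[Carbery--Iliopoulou--Wang \cite{CIW}]\label{thm:CIW}
Let $d\ge2$, $\Lambda\ge1$ and $\varepsilon>0$. For $g\in L^2(\mathbb S^{d-1})$ and measurable $h\ge0$,
\[
\int_{B_\Lambda}|\widehat{g\,d\sigma}|^2h\lesssim_\varepsilon\Lambda^\varepsilon
\sup_T\Big(\int_Th^{\frac{d+1}2}\Big)^{\frac2{d+1}}\|g\|_{L^2}^2,
\]
where $T$ runs over the tubes of radius $\Lambda^{1/2}$ and length $\Lambda$.
\end{thm}

\begin{prop}\label{prop:gain}
Let $r=2$, $p=5(d+1)$ and $\tilde q=p/3$. Then $s(S_*)\le s_3-\frac1{30p}$.
\end{prop}

\begin{proof}
Since $\tilde r=\infty$, we may replace $W$ by its essential supremum in $t$, and so assume that $W=W(x)$. First let $W=\one_\Omega$. Put $U_J=\one_JWS_*P_k$ and $\Omega^J=\zeta_{\tau_J}(\Omega)\subset B_2$.

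Let $R/2\le\rho\le2R$. The dilate $\rho\,\Omega^J$ lies in $B_{4R}$, and it meets each tube of radius $2R^{1/2}$ in a set of measure $O(R^{(d+1)/2}m_J)$. Theorem \ref{thm:CIW} gives
\[
\int_{\Omega^J}|\mathcal E_\rho f|^2dx\lessapprox R^{1-d}\,m_J^{\frac2{d+1}}\int_{\mathbb S^{d-1}}|\widehat f(\rho\vartheta)|^2d\vartheta .
\]
By \eqref{planch} and Lemma \ref{lem:freeze}, we obtain
\[
\|U_J\|_\infty^2\lessapprox R^{-1}m_J^{\frac2{d+1}} .
\]
Next, \eqref{crit} and Lemma \ref{lem:freeze} give
\[
\|U_J\|_{2(d+1)}^{2(d+1)}\lessapprox|\Omega|^2|J|=R^{-d}\theta^2 .
\]
Hence
\[
\|U_J\|_p^p\le\|U_J\|_{2(d+1)}^{2(d+1)}\|U_J\|_\infty^{3(d+1)}\lessapprox R^{-d-\frac{3(d+1)}2}\theta^2m_J^3 .
\]
Summing with Lemma \ref{lem:inc}, we find
\[
\sum_J\|U_J\|_p^p\lessapprox R^{1-d-\frac{3(d+1)}2-\frac1{30}}\theta^3=R^{-d-2-\frac1{30}}|\Omega|^3 .
\]
Now $s_3=-\frac12+\frac{d-1}{2\tilde q}+\frac2p$, so $ps_3=-d-2$. Also $|\Omega|^3=\|W\|_Z^p$. Thus \eqref{loc} yields
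\begin{equation}\label{restricted}
\|\one_\Omega S_*P_k\|_p\lessapprox R^{s_3-\frac1{30p}}|\Omega|^{1/\tilde q}.
\end{equation}

For general $W$ with $\|W\|_{L^{\tilde q}}=1$, fix a large constant $C$. Apply \eqref{restricted} to $\{W\le1\}$ and to the $O(k)$ sets $\{2^{j-1}<W\le2^j\}$ with $1\le j\le Ck$. The remaining part of $W$ has $L^2$ norm $O(R^{-C(\tilde q-2)/2})$. Since $\tilde q\ge5$, it is negligible by \eqref{trivial}. The claim follows from \eqref{limsup}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
If $Y=Y_t$ or $r\ge\min\{q,2\beta\}$, then $s(S)=s(S_0)$ by Proposition \ref{prop:rearr}. These exponents do not satisfy \eqref{exc}, because $4q/(q+2)\le q$.

Suppose that $Y=Y_x$ and $r<\min\{q,2\beta\}$. Theorem \ref{thm:formula} gives $s(S)\le s(S_0)$, with equality if the maps $\zeta_t$ are affine or if $s_3\le\max\{s_1,s_2\}$. By \eqref{diffs}, the last condition fails exactly when \eqref{exc} holds.

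It remains to show that $s(S_*)<s(S_0)$ under \eqref{exc}. On the convex set
\[
\mathcal T=\Big\{(u,v,w):u\ge u_0,\ \frac{1+u}2\le v\le w\le1\Big\},
\]
we have $s(S_*)\le s(S_0)=s_3$ by Theorem \ref{thm:formula} and \eqref{diffs}. Thus $s(S_*)-s_3$ is convex and nonpositive on $\mathcal T$. By Proposition \ref{prop:gain}, it is negative at
\[
Q_*=\Big(1-\frac6{5(d+1)},\ 1-\frac2{5(d+1)},\ 1\Big)\in\mathcal T .
\]
A point $Q$ satisfying \eqref{exc} has $u>u_0$ and $\frac{1+u}2<v<w\le1$. Since the last coordinate of $Q_*$ is $1$, the point $Q'=Q+\varepsilon(Q-Q_*)$ belongs to $\mathcal T$ for small $\varepsilon>0$. As $Q=(Q'+\varepsilon Q_*)/(1+\varepsilon)$, convexity gives $s(S_*)<s_3=s(S_0)$ at $Q$. \qed

\section{Proof of Theorem \ref{thm:end}}\label{sec:end}

The hypotheses say that $\varrho<p$. In particular, $p>2$ and $\tilde r\le\varrho<\infty$. Let $S$ and $S'$ be generalized propagators, and assume that \eqref{dual} holds for $S'$. We prove it for $S$ with the same $s$.

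\subsection{Short intervals and low frequencies}
For an interval $H\subset I$, set
\[
n_H(\xi)=\Big(\sum_{k:\,2^k|H|\le1}2^{-2ks}\varphi_k(\xi)^2\Big)^{1/2}
\lesssim\langle\xi\rangle^{-s}\one_{\{|\xi|\le2/|H|\}} .
\]
We claim that, uniformly in $H$,
\begin{equation}\label{short}
\|\one_HWS\,n_H(D)\|_p\lesssim\|\one_HW\|_Z .
\end{equation}
Let $\tau$ be the left endpoint of $H$. By Lemma \ref{lem:freeze}, the left side is bounded by a multiple of $\|VS_0\,n_H(M_\tau D)\|_p$, where $V=(\one_HW)^\tau$. For a large constant $C_1$,
\[
n_H(M_\tau\eta)\lesssim n'(M_\tau'\eta),\qquad n'(\xi)=\langle\xi\rangle^{-s}\one_{\{|\xi|\le C_1/|H|\}} .
\]
By \eqref{ball}, we may split $V$ into $O(1)$ pieces and translate each of them into $\Phi_\tau'(B)\times H$. Lemma \ref{lem:freeze} for $S'$ and the assumed estimate \eqref{dual} bound the contribution of each piece by $O(\|\one_HW\|_Z)$. This proves \eqref{short}.

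\subsection{A subdivision adapted to the weight}
We may assume that $\|W\|_Z=1$ and that $W$ is bounded below by a positive constant. No estimate below depends on this constant. Put $\mu(H)=\|\one_HW\|_Z^\varrho$. This function is superadditive by \eqref{super}. Since $\tilde r<\infty$, it depends continuously on the endpoints of $H$. Hence every interval $H$ can be divided into two intervals with the same value of $\mu$, and that value is at most $\mu(H)/2$.

Starting from $\cP_0=\{I\}$, we obtain nested partitions $\cP_n$ of $I$ into $2^n$ intervals with
\begin{equation}\label{small}
\|\one_HW\|_Z\le2^{-n/\varrho},\qquad H\in\cP_n .
\end{equation}
The lengths of these intervals tend to zero uniformly, since $W$ is bounded below.

For a dyadic interval $J$, let $\cP_n(J)$ consist of those $H\in\cP_n$ that are contained in $J$ but whose parent, if there is one, is not. Up to a null set, the intervals in $\bigcup_n\cP_n(J)$ partition $J$. Moreover,
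\begin{equation}\label{two}
\#\cP_n(J)\le2 .
\end{equation}
Indeed, the parent of such an $H$ contains an endpoint of $J$ in its interior, and at most one of its children lies in $J$.

\subsection{Summation over the frequencies}
Fix $K$, and let $n^K=(\sum_{k\le K}2^{-2ks}\varphi_k^2)^{1/2}$. Since $n^K\sim\langle\xi\rangle^{-s}$ for $|\xi|\le2^K$, it suffices to bound $\|WS\,n^K(D)\|_p$ independently of $K$. For $k\le K$ and $J\in\cD_k$, put
\[
U_J=2^{-ks}\one_JWSP_k .
\]
Let $\mathbf U:\bigoplus_JL^2(\R^d)\to L^2(B\times I)$ be the row operator with these entries, so that $\mathbf U\mathbf U^*=\sum_JU_JU_J^*$. Multiplying \eqref{opineq} by $2^{-2ks}$ and summing over $k\le K$, we obtain
\[
\|WS\,n^K(D)\|_p^2\lesssim\|\mathbf U\|_p^2+1 .
\]

Write $\mathbf U=\sum_{n\ge0}\mathbf U_n$, where $\mathbf U_n$ has the entries $\sum_{H\in\cP_n(J)}\one_HU_J$. The series converges in the Hilbert--Schmidt norm. By \eqref{two},
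\[
\mathbf U_n\mathbf U_n^*\le2\sum_{H\in\cP_n}\ \sum_{J\supset H}\one_HU_JU_J^*\one_H .
\]
For a given $H$ and $k$, at most one $J\in\cD_k$ contains $H$, and there is none unless $2^k|H|\le1$. Hence
\[
\sum_{J\supset H}\one_HU_JU_J^*\one_H\le\big(\one_HWS\,n_H(D)\big)\big(\one_HWS\,n_H(D)\big)^* .
\]
As $H$ ranges over $\cP_n$, the operators on the right act on mutually orthogonal subspaces. So \eqref{short} and \eqref{small} give
\[
\|\mathbf U_n\|_p\lesssim\Big(\sum_{H\in\cP_n}\|\one_HW\|_Z^p\Big)^{1/p}\le2^{n(\frac1p-\frac1\varrho)} .
\]
This is summable in $n$ because $p>\varrho$. Therefore $\|\mathbf U\|_p\lesssim1$ uniformly in $K$, and \eqref{dual} holds for $S$. Taking first $S'=S_0$ and then $S=S_0$ proves both implications of Theorem \ref{thm:end}. \qed

\end{document}
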